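\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Causal Monge-Kantorovich duality by a single separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small We give a short proof of Lassalle's theorem of duality and primal attainment for causal optimal transport. It covers arbitrary Polish spaces, filtrations and marginals, and every lower semi-continuous cost with values in $[0,+\infty]$, with the original class of dual variables. One application of the Hahn-Banach theorem gives a finitely additive plan whose cost is at most the dual value. The Riesz theorem turns it into a measure, and an inequality on rectangles shows that this measure is causal. The proof uses no transport duality theorem, no min-max theorem, and no compactness of sets of plans.}

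\section*{{}}
Causal optimal transport, introduced by Lassalle \cite{L}, has become a standard way to compare stochastic processes while respecting the flow of information (see for instance \cite{ABZ}, \cite{BBLZ}, \cite{EP}, \cite{JL}). This note concerns the general theorem on which the subject rests.

Let $\eta$ and $\nu$ be Borel probabilities on two filtered Polish spaces $E$ and $S$. Informally, a plan from $\eta$ to $\nu$ is \textit{causal} when the mass it sends to a set observable at time $t$ in $S$ depends only on what is observable at time $t$ in $E$. Write $\Pi_c(\eta,\nu)$ for the set of these plans. The main theorem of \cite{L} (Theorem~2, with Corollary~1) asserts that, for every l.s.c.\ (lower semi-continuous) cost $c:E\times S\to[0,+\infty]$,
\begin{equation}\label{intro}
\min_{\gamma\in\Pi_c(\eta,\nu)}\int c\,d\gamma
=\sup\left\{\int g\,d\nu \;\middle|\; g(y)+h(x,y)\le c(x,y)\text{ for all }x,y\right\}.
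\end{equation}
Here $g$ runs over $C_b(S)$, and $h$ over a space $\HH_{\eta,\nu}$ of martingale-type test functions. The difficulty is that $g$ has to be continuous, whereas $h$ is in general discontinuous in both variables.

The proof in \cite{L} has five stages. Weak convergence of plans is translated into weak $L^1$ convergence of kernels. The compactness of $\Pi_c(\eta,\nu)$ is deduced. This reduces the problem to bounded continuous costs. A min-max theorem reduces it further to ordinary transport with cost $c+h$. Finally, the classical Kantorovich duality is extended to such costs by means of the theorems of Lusin and Tietze. For the last stage one could quote Kellerer's duality for Borel costs \cite{Kel}, but that is a deeper theorem, and the potential $g$ it returns is only measurable.

The later duality theorems known to us have different scopes. Those of \cite{BBLZ} and \cite{ABZ} assume weak continuity of conditional laws. In discrete time, \cite{EP} removes this assumption by combining known dualities with Sion's min-max theorem, and \cite{KP} reaches measurable costs through Choquet's capacitability theorem. Zaev \cite{Z} treats general linear constraints given by continuous functions, again by Kantorovich duality and a min-max theorem.

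We do not pass through ordinary transport. We separate two convex sets in the space of \textit{bounded Borel} functions, where the discontinuity of $h$ is harmless. The sets are chosen so that an unbounded cost needs no preliminary reduction. The separating functional is only finitely additive, and in general such a functional loses its discontinuous constraints when it is replaced by a measure. Lemma~\ref{key} shows that the causal constraints survive. Duality and attainment then follow together.

The ingredients have a history. Proving the unconstrained duality by the Hahn-Banach theorem is classical; see Edwards \cite{Ed}, and the appendix of \cite{Z}, which also applies the Riesz theorem on a compactification. Abstract constrained versions and finitely additive plans are studied in \cite{ES} and \cite{R}. Part (ii) of Lemma~\ref{key} is a relative of the theorem of Marczewski and Ryll-Nardzewski on finitely additive couplings \cite{MR}. It is also related to the fact that weak convergence improves when a marginal is fixed (\cite{JM}, \cite[Lemma~1]{L}), on which the recent proof of compactness and attainment in \cite{JL} relies. Our contribution is to observe that this elementary lemma and one separation give~(\ref{intro}) in full.

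Section~\ref{s1} fixes the notation and lists the textbook results that we use. Section~\ref{s2} proves~(\ref{intro}). Section~\ref{s3}, which is not needed for that proof, derives by the same means the compactness theorem and the other dual formulas of \cite{L}. The applications to stochastic calculus in the second part of \cite{L} are not revisited.

\section{Preliminaries and notation}\label{s1}

\subsection{Framework}
We fix Polish spaces $E$ and $S$, with filtrations $(\B_t(E))_{t\in I}$ and $(\B_t(S))_{t\in I}$ of their Borel sigma-fields. As in \cite{L}, we adjoin an index $t_0\notin I$, at which both sigma-fields are trivial.

For a Polish space $Z$, let $\PP_Z$ be the set of Borel probabilities on $Z$. Let $B_b(Z)$ and $C_b(Z)$ be the spaces of bounded Borel and of bounded continuous real functions, with the supremum norm. For $f\in B_b(E)$ and $g\in B_b(S)$, we write $f\otimes g$ for the function $(x,y)\mapsto f(x)g(y)$.

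Let $\eta\in\PP_E$ and $\nu\in\PP_S$. The completion $\B_t(E)^\eta$ is the sigma-field generated by $\B_t(E)$ and the $\eta$-negligible subsets of $E$. A Borel set $B\subset S$ is a \textit{$\nu$-continuity set} if $\nu(\partial B)=0$.

\subsection{Transference plans, kernels and means}
The set of $\gamma\in\PP_{E\times S}$ with marginals $\eta$ and $\nu$ is denoted by $\Pi(\eta,\nu)$. For such a plan, and a Borel set $B\subset S$, let $\Theta_\gamma(B)\in B_b(E)$ be a version of the conditional probability of $\{y\in B\}$ given $x$. Thus
\begin{equation}\label{kernel}
\int f\otimes 1_B\,d\gamma=\int f\,\Theta_\gamma(B)\,d\eta\qquad\text{for all }f\in B_b(E).
\end{equation}

A \textit{mean} is a linear form $L$ on $B_b(E\times S)$ such that $L(1)=1$, and $L(\varphi)\ge0$ whenever $\varphi\ge0$. In particular $L$ is monotone, and $|L(\varphi)|\le\|\varphi\|_\infty$.

\subsection{Classical results}
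Besides elementary integration, Section~\ref{s2} uses only the following facts.
\begin{enumerate}[(a)]
\item (Hahn-Banach) If $K$ and $Q$ are disjoint non-empty convex subsets of a real normed space, and $Q$ is open, then some non-zero continuous linear form $L$ satisfies $\sup_K L\le\inf_Q L$.
\item (Riesz) If $Z$ is a compact metric space, each positive linear form on $C_b(Z)$ which maps $1$ to $1$ is the integral against a unique Borel probability.
\item Every Polish space is homeomorphic to a $G_\delta$ subset of the compact metric space $[0,1]^{\mathbb N}$ (\cite[Theorem 4.14]{Kec}).
\item For $\eta\in\PP_E$ and $A$ Borel, $\inf\{\eta(U\setminus A)\mid U\supset A,\ U\text{ open}\}=0$.
\end{enumerate}

\section{Causal transference plans, and their dual problem}\label{s2}
We first recall the definitions of \cite{L}, and the reformulation of causality as a linear constraint (Lemma~\ref{linear}). Lemma~\ref{key} passes from means to plans. Theorem~\ref{main} is obtained by applying it to a separating functional.

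\subsection{Definitions}
\begin{definition}
A plan $\gamma\in\Pi(\eta,\nu)$ is causal if $\Theta_\gamma(B)$ is $\B_t(E)^\eta$-measurable whenever $t\in I$ and $B\in\B_t(S)$ is a $\nu$-continuity set. These plans form the set $\Pi_c(\eta,\nu)$.
\end{definition}

The product of $\eta$ and $\nu$ is causal. Note also that every plan satisfies the condition at $t=t_0$.

\begin{definition}\label{defH}
$\HH_{\eta,\nu}$ is the vector space of finite sums of functions $f\otimes1_B$ such that, for some $t\in I\cup\{t_0\}$ depending on the term,
\begin{enumerate}[(i)]
\item $B\in\B_t(S)$, and $\nu(\partial B)=0$;
\item $f\in B_b(E)$, and $E_\eta[f\mid\B_t(E)^\eta]=0$ $\eta$-a.s.
\end{enumerate}
\end{definition}

Condition (ii) amounts to $f=X-E_\eta[X\mid\B_t(E)^\eta]$ a.s.\ for some $X\in L^\infty(\eta)$, so this is the space of \cite[Definition~2]{L}. The next lemma is also found there, and we include its proof.

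\begin{lemma}\label{linear}
A plan $\gamma\in\Pi(\eta,\nu)$ is causal if and only if $\int h\,d\gamma=0$ for all $h\in\HH_{\eta,\nu}$.
\end{lemma}
\begin{proof}
Take $t,B,f$ as in Definition~\ref{defH}. If $\gamma$ is causal, the right side of~(\ref{kernel}) vanishes, by conditioning on $\B_t(E)^\eta$. For the converse, let $f$ be a bounded Borel version of $\Theta_\gamma(B)-E_\eta[\Theta_\gamma(B)\mid\B_t(E)^\eta]$. Then $f\otimes 1_B\in\HH_{\eta,\nu}$, so that $\int f^2\,d\eta=\int f\,\Theta_\gamma(B)\,d\eta=0$. Hence $\Theta_\gamma(B)$ is $\B_t(E)^\eta$-measurable.
\end{proof}

\subsection{From means to transference plans}
\begin{lemma}\label{key}
Let $L$ be a mean such that
\begin{equation}\label{marg}
L(f\otimes1)=\int f\,d\eta,\qquad L(1\otimes g)=\int g\,d\nu,
\end{equation}
for all $f\in B_b(E)$ and $g\in C_b(S)$. Then there is a plan $\gamma\in\Pi(\eta,\nu)$ with the following properties.
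\begin{enumerate}[(i)]
\item For every l.s.c.\ map $u:E\times S\to[0,+\infty]$,
$$\int u\,d\gamma\le\sup\{L(\varphi)\mid\varphi\in B_b(E\times S),\ \varphi\le u\}.$$
\item For every $f\in B_b(E)$ and every $\nu$-continuity set $B$,
$$\int f\otimes1_B\,d\gamma=L(f\otimes1_B).$$
\end{enumerate}
\end{lemma}
\begin{proof}
By (c), regard $E$ and $S$ as Borel subspaces of compact metric spaces $\widehat E$ and $\widehat S$. By (b), there is a probability $\gamma$ on $\widehat E\times\widehat S$ such that $\int\varphi\,d\gamma=L(\varphi|_{E\times S})$ for all continuous $\varphi$. Its marginals are $\eta$ and $\nu$, by~(\ref{marg}). It is therefore carried by $E\times S$, and belongs to $\Pi(\eta,\nu)$.

(i) Let $d$ be a product metric on $\widehat E\times\widehat S$. The usual approximations
$$u_n(z):=\min\Big(n,\ \inf_{w\in E\times S}\big(u(w)+n\,d(z,w)\big)\Big)$$
are non-negative and Lipschitz on $\widehat E\times\widehat S$. Since $u$ is l.s.c., they increase to $u$ on $E\times S$. By monotone convergence, $\int u\,d\gamma=\sup_n L(u_n|_{E\times S})$, which gives (i).

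(ii) Let $A\subset U\subset E$, with $A$ Borel and $U$ open, and let $B^\circ$ be the interior of $B$. Using in turn $\nu(\partial B)=0$, then (i) for the indicator of the open set $U\times B^\circ$, and then~(\ref{marg}), we get
$$\gamma(A\times B)\le\gamma(U\times B^\circ)\le L(1_{U\times B^\circ})\le L(1_{A\times B})+\eta(U\setminus A).$$
The same holds for $S\setminus B$, which has the same boundary. So, by (d),
$$\gamma(A\times B)\le L(1_{A\times B}),\qquad\gamma(A\times(S\setminus B))\le L(1_{A\times(S\setminus B)}).$$
The left sides add up to $\eta(A)$, and so do the right sides. Hence both inequalities are equalities. This is (ii) for $f=1_A$. The general case follows by linearity and uniform approximation by simple functions.
\end{proof}

\subsection{Primal attainment and duality}
\begin{theorem}[Lassalle]\label{main}
Let $\eta\in\PP_E$ and $\nu\in\PP_S$, and let $c:E\times S\to[0,+\infty]$ be l.s.c. Set
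\begin{align*}
P&:=\inf\left\{\int c\,d\gamma\;\middle|\;\gamma\in\Pi_c(\eta,\nu)\right\},\\
D&:=\sup\left\{\int g\,d\nu\;\middle|\;(g,h)\in C_b(S)\times\HH_{\eta,\nu},\ 1\otimes g+h\le c\text{ on }E\times S\right\}.
\end{align*}
Then $P=D$ in $[0,+\infty]$, and the infimum is attained.
\end{theorem}
\begin{proof}
The pair $(0,0)$ is admissible, so $D\ge 0$. Lemma~\ref{linear} gives $D\le P$. If $D=+\infty$, then $P=D$ and the product plan is optimal. Assume now that $D<+\infty$.

In $B_b(E\times S)$, consider the vector subspace
$$M:=\Big\{1\otimes g-\int g\,d\nu+h\ \Big|\ g\in C_b(S),\ h\in\HH_{\eta,\nu}\Big\},$$
for which $D=\sup\{a\in\mathbb R\mid a+m\le c\text{ for some }m\in M\}$. Define the convex sets
$$K:=\{\varphi-m-D\mid\varphi\in B_b(E\times S),\ \varphi\le c,\ m\in M\},\qquad Q:=\{\psi\mid\inf\psi>0\}.$$
Both are non-empty, and $Q$ is open. They are disjoint, since $\varphi-m-D\ge\delta>0$ would give $(D+\delta)+m\le c$, contrary to the definition of $D$.

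Let $L$ be given by (a). It is bounded below on the cone $Q$, so that $\inf_QL=0$. By continuity $L$ is positive. As $L\neq 0$, we have $L(1)>0$, and we normalize $L$ to be a mean. The inequality $\sup_KL\le0$ now reads
$$L(\varphi)-L(m)\le D\qquad\text{for all bounded Borel }\varphi\le c\text{ and all }m\in M.$$
Taking $\varphi=0$ shows that $L$ is bounded below on the vector space $M$. Therefore
\begin{equation}\label{sep}
L=0\text{ on }M,\qquad\text{and}\qquad L(\varphi)\le D\text{ for all bounded Borel }\varphi\le c.
\end{equation}

The space $M$ contains $1\otimes g-\int g\,d\nu$ for $g\in C_b(S)$. Thanks to the index $t_0$, it also contains $f\otimes1-\int f\,d\eta$ for $f\in B_b(E)$. Thus~(\ref{marg}) holds, and Lemma~\ref{key} provides a plan $\gamma\in\Pi(\eta,\nu)$. By (ii) of that lemma, $\int h\,d\gamma=L(h)=0$ for all $h\in\HH_{\eta,\nu}$, so $\gamma$ is causal by Lemma~\ref{linear}. By (i) and~(\ref{sep}), $\int c\,d\gamma\le D$. Hence
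$$P\le\int c\,d\gamma\le D\le P.$$
\end{proof}

\begin{remark}
If every $\B_t(S)$ is trivial, all plans are causal, and $\HH_{\eta,\nu}$ consists of the functions $f\otimes1$ with $\int f\,d\eta=0$. The classical Kantorovich duality, with potentials in $B_b(E)\times C_b(S)$, is thus a special case of what has just been proved.
\end{remark}

\section{Topological properties, and further optimization problems}\label{s3}
We now recover Theorem~1 and Corollaries~2 and~3 of \cite{L}. Both proofs below use that the plan of Lemma~\ref{key} satisfies
\begin{equation}\label{cont}
\int\varphi\,d\gamma=L(\varphi)\qquad\text{for all }\varphi\in C_b(E\times S),
\end{equation}
as one sees by applying (i) to $u=\|\varphi\|_\infty\pm\varphi$.

\subsection{Compactness}
\begin{corollary}
$\Pi_c(\eta,\nu)$ is non-empty, convex, and compact for the weak convergence of measures.
\end{corollary}
\begin{proof}
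It contains the product plan, and is convex by Lemma~\ref{linear}. Given an ultrafilter $\mathcal U$ on $\Pi_c(\eta,\nu)$, let $L(\varphi)$ be the limit along $\mathcal U$ of $\gamma'\mapsto\int\varphi\,d\gamma'$. This mean satisfies~(\ref{marg}) and vanishes on $\HH_{\eta,\nu}$. The plan $\gamma$ of Lemma~\ref{key} is then causal, and $\mathcal U$ converges to $\gamma$ by~(\ref{cont}).
\end{proof}

\subsection{Dual problems under regularity assumptions}
Let $\HH_\eta$ be the space obtained by deleting the condition $\nu(\partial B)=0$ from Definition~\ref{defH}. Put $\PP_c^S(\eta):=\bigcup_{\nu\in\PP_S}\Pi_c(\eta,\nu)$. The hypothesis below holds for the \textit{regular filtrations} of \cite[Definition~3]{L}.

\begin{corollary}\label{reg}
Suppose that, for each $t\in I$, there is a continuous map $\rho_t:S\to S$ with $\B_t(S)=\rho_t^{-1}(\B(S))$. Let $c:E\times S\to[0,+\infty]$ be l.s.c.
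\begin{enumerate}[(i)]
\item Theorem~\ref{main} remains true with $\HH_\eta$ in place of $\HH_{\eta,\nu}$.
\item Suppose also that $S$ is compact. Let $e$ be a continuous map from $E\times S$ to a Polish space $Z$, and let $\mu\in\PP_Z$. Then, with $\inf\emptyset=+\infty$,
\begin{multline*}
\inf\left\{\int c\,d\gamma\;\middle|\;\gamma\in\PP_c^S(\eta),\ e_\star\gamma=\mu\right\}\\
=\sup\left\{\int g\,d\mu\;\middle|\;(g,h)\in C_b(Z)\times\HH_\eta,\ g\circ e+h\le c\right\},
\end{multline*}
where $e_\star\gamma$ is the image of $\gamma$ under $e$. The infimum is attained when it is finite.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\gamma\in\Pi_c(\eta,\nu)$ and $t\in I$, and let $f$ satisfy (ii) of Definition~\ref{defH}. Since $\partial(\rho_t^{-1}(C))\subset\rho_t^{-1}(\partial C)$, Lemma~\ref{linear} shows that the signed measure
$$C\mapsto\int f\otimes1_{\rho_t^{-1}(C)}\,d\gamma$$
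vanishes on the continuity sets of $(\rho_t)_\star\nu$. These form an algebra which generates $\B(S)$, so the measure is zero. Causal plans therefore annihilate $\HH_\eta$. As $\HH_{\eta,\nu}\subset\HH_\eta$, this proves (i). It also proves the inequality $\ge$ in (ii).

It remains to treat the case where the supremum $D$ in (ii) is finite. The separation in the proof of Theorem~\ref{main}, applied to
$$M:=\Big\{g\circ e-\int g\,d\mu+h\ \Big|\ g\in C_b(Z),\ h\in\HH_\eta\Big\},$$
gives a mean $L$ which satisfies~(\ref{sep}). Since $S$ is compact, (b) defines $\nu\in\PP_S$ by $\int g\,d\nu=L(1\otimes g)$ for $g\in C_b(S)$, and then~(\ref{marg}) holds. As before, the plan $\gamma$ of Lemma~\ref{key} lies in $\Pi_c(\eta,\nu)$, and $\int c\,d\gamma\le D$. Finally,~(\ref{cont}) gives $\int g\circ e\,d\gamma=L(g\circ e)=\int g\,d\mu$ for all $g\in C_b(Z)$, that is, $e_\star\gamma=\mu$.
\end{proof}

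When $Z$ is a single point, (ii) is the dual formula for the minimization over all of $\PP_c^S(\eta)$.

\end{document}
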